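\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip}
\numberwithin{equation}{section}

\begin{document}

\title{Local finiteness of $\{3,4\}^+$-transposition groups}
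\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\{3,4\}^+$-transposition group is locally finite if every transposition has a product of order $3$ with some other transposition. No classification theorem is used. In particular, we obtain a direct proof that finitely generated $3$-transposition groups are finite.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-transposition group} is a group $G$ together with a normal generating set $D$ of involutions such that $|de|\le n$ for all $d,e\in D$. These groups govern the theory of axial algebras. The Miyamoto group of a primitive axial algebra of Jordan type $\eta\ne\frac12$ is a $3$-transposition group \cite{HRS}, and the fusion law of the Griess algebra leads to $6$-transposition groups (see \cite{KMS}). The basic finiteness problem is of Burnside type.

\begin{question}
Which conditions on the products of two transpositions force a finitely generated transposition group to be finite? Can finiteness be proved without first listing the groups?
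\end{question}

For $n=3$, finiteness was obtained by Cuypers and Hall \cite[Theorem (1.3)]{CH} as a by-product of their classification, which extends that of Fischer \cite{F2}. De Medts, Rowen and Segev \cite{DRS} ask for a direct proof, and this is a principal motivation for their work on $4$-generated axial algebras. Any such proof has to accommodate the sporadic group $\mathrm{Fi}_{24}$, which already occurs with five generators.

For $n=4$, Khasraw, McInroy and Shpectorov \cite{KMS} proved by computer that three transpositions generate a finite group. For $n=5$, the problem includes the Burnside problem of exponent $5$.

We treat any number of generators in Timmesfeld's class of \emph{$\{3,4\}^+$-transposition groups}. These are the $4$-transposition groups in which $(de)^2\in D$ whenever $|de|=4$. The class contains all $3$-transposition groups, as well as groups such as $\mathrm{SL}_n(2)$ and $E_8(2)$.

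\begin{main}
Let $(G,D)$ be a $\{3,4\}^+$-transposition group, and let
\[ D_0=\{d\in D \mid |de|\ne3 \text{ for all } e\in D\}. \]
Then $G/\gen{D_0}$ is locally finite. In particular, if $G$ is finitely generated and $D_0\subseteq Z(G)$, then $G$ is finite.
\end{main}

The condition $D_0\subseteq Z(G)$ holds in every $3$-transposition group. In that case the statement is the theorem of Cuypers and Hall, and our contribution is the direct proof requested in \cite{DRS}. When products of order $4$ occur, the closest earlier results are Timmesfeld's classification theorems, for finite groups in \cite{T1} and for quasisimple groups generated by abstract root subgroups in \cite{T2}. For the groups covered by those theorems, local finiteness can be read off from the lists. The Main Theorem makes no assumption on the rank or on the normal structure, and to our knowledge it is new in this generality.

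The proof never identifies a simple group and involves no machine computation. Its main idea is to study infinite configurations in $D$. Ramsey's theorem shows that a finitely generated infinite $3$-transposition group contains an infinite affine geometry over $\F_2$ or $\F_3$. Every direction of a plane in that geometry determines an element of $G$, and finite generation forces one of these elements to be central. After a suitable reduction, this is impossible. When products of order $4$ occur, we show instead that $D$ spans a Lie algebra over $\F_2$ to which the sandwich theorem of Zel'manov and Kostrikin applies.

We do not know whether $\gen{D_0}$ is always locally finite. Its generators are left $3$-Engel elements, so this is an instance of the left $3$-Engel problem (see \cite{HT}). General $4$-transposition groups, and the questions in \cite{DRS} about $\eta=\frac12$, are also outside the scope of this paper.

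\section{Transposition groups}

We write $x^g=g^{-1}xg$. Let $(G,D)$ be a $\{3,4\}^+$-transposition group.

\begin{definition}
\begin{enumerate}
\item The elements of $D$ are called \emph{points}. We write $a\perp b$ if $a$ and $b$ commute (possibly $a=b$), and we put $a^\perp=C_D(a)$.
\item Points $a,b$ are \emph{adjacent}, written $a\sim b$, if $|ab|=3$. In this case $a^b=b^a$, and $\{a,b,a^b\}$ is a \emph{line}.
\item A \emph{subspace} is a set $E\subseteq D$ with $x^y\in E$ for all $x,y\in E$. It has \emph{Moufang type} if any two distinct points of $E$ are adjacent.
\item The \emph{components} of $E$ are those of the graph $(E,\sim)$, and its \emph{cocomponents} are those of the graph $(E,\perp)$. We call $E$ \emph{connected} if it has one component.
\end{enumerate}
\end{definition}

For each $g\in G$, the set $C_D(g)$ is a subspace. In particular, if $g$ centralizes two points of a line, then it centralizes the third. In a $3$-transposition group, the components of a subspace $E$ are the $\gen E$-classes in $E$, and distinct components commute.

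\begin{example}
The transvections of $\mathrm{SL}_n(2)$ for $n\ge3$, and the root elements of $E_6(2)$, $E_7(2)$ and $E_8(2)$, are classes of $\{3,4\}^+$-transpositions with $D_0=\emptyset$. The set of all involutions of $\Sym(4)$ is an example in which $D_0$ consists of the three double transpositions.
\end{example}

We will quote three finiteness theorems. None of them depends on a classification.

\begin{theorem}[{Bruck \cite[Ch.~VIII]{B}, Fischer \cite{F1}; see \cite[Ch.~I]{M}}]\label{th:bruck}
If $D\neq\emptyset$ has Moufang type and $G$ is finitely generated, then $G$ is finite, and $\gen{ab\mid a,b\in D}$ is a $3$-group of index $2$ in $G$.
\end{theorem}

There is a universal group of this kind on $n$ generating points, defined by the relations $x^2=(xy)^3=1$ for all conjugates $x,y$ of the generators. Hence $|G|$ is bounded in terms of $n$.

\begin{theorem}[Neumann \cite{N}]\label{th:neumann}
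A group whose elements all have order at most $3$ is locally finite.
\end{theorem}

\begin{theorem}[Zel'manov and Kostrikin \cite{ZK}]\label{th:ZK}
Let $L$ be a Lie algebra over an arbitrary field. If $L$ is generated by finitely many elements $c$ satisfying $(\ad c)^2=0$ and $(\ad c)(\ad x)(\ad c)=0$ for all $x\in L$, then $L$ is nilpotent.
\end{theorem}

We also use the following standard facts. A finite normal set of involutions generates a finite group (Dietzmann's lemma). Local finiteness is preserved by extensions, and hence by products of normal subgroups. Finite generation passes to subgroups of finite index.

From combinatorics we need the infinite Ramsey theorem and the finite unions theorem \cite{GRS}. The latter implies that every finite colouring of the nonzero vectors of an infinite $\F_2$-space has monochromatic subspaces of every finite dimension.

\medskip
\emph{From here to the end of Section~\ref{se:three}, $(G,D)$ is a $3$-transposition group.}

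\begin{definition}
A \emph{star} $(t,X)$ consists of a point $t$ and a set $X$ of pairwise commuting points adjacent to $t$, called its \emph{leaves}. A set $\{x,y,z,w\}$ of four leaves is \emph{binary} if $t\perp t^{xyzw}$, and \emph{ternary} otherwise. The star is binary (respectively, ternary) if all sets of four leaves are.
\end{definition}

The next lemma will be used constantly.

\begin{lemma}\label{le:star}
Let $(t,X)$ be a star, and let $x,y,z,w$ denote distinct leaves.
\begin{enumerate}
\item We have $t\perp t^{xy}\ne t$ and $t\sim t^{xyz}$. A product of $1$, $2$, $3$ or $5$ distinct leaves does not commute with $t$.
\item Conjugation by $t\,t^{xy}$ interchanges $x$ and $y$.
\item Let $d=(x,y,z)_t$ be the third point of the line through $t$ and $t^{xyz}$. Then $d$ commutes with $x,y,z$, the product $xyzd$ is central in $\gen{t,x,y,z}$, and conjugation by $t\,t^{xy}$ sends $z$ to $d$.
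\item The set $\{x,y,z,w\}$ is binary if and only if $w\perp(x,y,z)_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The points $t^x=x^t$ and $t^y=y^t$ are distinct and commute, which gives the first assertion. Since $t^{xy}$ commutes with $t$ but not with $z$, it does not commute with $t^z$. Thus $t\sim t^{xyz}$. If a product of five leaves centralized $t$, then a point of the form $t^{xy}$ would equal one of the form $t^{x'y'z'}$, which is impossible.

(ii), (iii) These are identities in the Weyl groups of types $A_3$ and $D_4$. Name each simple root after its reflection. Then $t^{xy}$ has root $t+x+y$, and $d$ has root $2t+x+y+z$, which is orthogonal to $x,y,z$. The two assertions about $t\,t^{xy}$ follow by applying the two reflections. Moreover $t^d=t^{xyz}$, so $xyzd$ centralizes $t$.

(iv) We have $w\perp d$ if and only if $w^t=t^w$ commutes with $d^t=t^{xyz}$.
\end{proof}

\section{Method}

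\begin{definition}
A \emph{module} is a set $M\subseteq D$ such that each point outside $M$ is adjacent to all points of $M$ or to none. We call $D$ \emph{prime} if $D$ is the only module with more than one point.
\end{definition}

We first reduce to the prime case. In Section~\ref{se:conf} we exclude two infinite configurations from a finitely generated group with $D$ prime, and in Section~\ref{se:three} we show that one of them must occur if the group is infinite. The reduction plays the role that Fischer's normal subgroup and transitivity theorems have in the classification (see \cite{H}). Primality is useful for the following reason.

\begin{lemma}\label{le:gen}
If $D$ is prime and $a\sim b$, then $G=\gen{a^\perp,b^\perp}$.
\end{lemma}

\begin{proof}
Let $E=D\cap\gen{a^\perp,b^\perp}$, and let $C$ be the component of $E$ containing $a$ and $b$. The points of $E\setminus C$ commute with $C$. If $y\in D\setminus E$, then all $\gen C$-conjugates of $y$ lie outside $E$ and so are adjacent to $a$. Hence $y$ is adjacent to every point of $C$. Thus $C$ is a module, and $C=D$.
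\end{proof}

For $C\subseteq D$, put $N_C=\gen{xy\mid x,y\in C}$. Two disjoint modules either commute or are completely adjacent.

\begin{lemma}\label{le:blocks}
Let $D$ be connected, and consider a $G$-invariant partition of $D$ into at least two modules, called blocks.
\begin{enumerate}
\item Each block $C$ is a subspace, and $N_C$ stabilizes every block. If $t,t'$ lie in one block adjacent to $C$, then $t'=t^{xy}$ for some $x,y\in C$.
\item If all pairs of distinct blocks are adjacent, then $D$ induces a set $\bar D$ of Moufang type on the blocks, and the fibres of $D\to\bar D$ are the blocks.
\item If two distinct blocks commute, then each $\gen C$ is locally finite, and so is the normal subgroup generated by all $N_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each point stabilizes its own block, so $C$ is a subspace. Let $B\ne C$ be adjacent to $C$. For $t\in B$ and $x\in C$, the equality $t^x=x^t$ gives $B^x=C^t$. This block is therefore independent of $x$ and $t$, so $N_C$ stabilizes $B$. Moreover, $C^t$ is distinct from $B^t=B$ and adjacent to it. For $t'\in B$, the point $y=t^{xt'}$ lies in $C$ and satisfies $t^{xy}=t'$.

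(ii) By the proof of (i), the points of $C$ all induce the same permutation of the blocks, and it fixes only $C$.

(iii) By connectedness, there are distinct commuting blocks $C,K$ that are both adjacent to a block $B$. Choose $a\in C$, $k\in K$ and $t\in B$. The blocks $B^a=C^t$ and $B^k=K^t$ are distinct and commute. Hence the same holds for $B'=B^{ak}$ and $B$, and both are adjacent to $C$. So $N_B$ and $N_{B'}$ commute and act transitively on $C$. It follows that $N_B$ induces a regular group $\bar N$ on $C$. By (i), each element of $\bar N$ is induced by a product of two points. Theorem~\ref{th:neumann} shows that $\bar N$ is locally finite.

For $y\in B$, let $\varphi(y)\in\bar N$ be the image of $ty$. The map $\varphi$ is injective, because $y$ is the third point of the line through $a^t$ and $a^{ty}$. Also $\varphi(y^x)=\varphi(x)\varphi(y)^{-1}\varphi(x)$. Thus every finite subset of $B$ lies in a finite subspace, and $\gen B$ is locally finite. All blocks are conjugate. Finally, each $N_C$ is normal in the kernel of the action on the blocks, so their product is locally finite.
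\end{proof}

\begin{proposition}\label{pr:prime}
If there is an infinite finitely generated $3$-transposition group, then there is one for which $D$ is connected and prime.
\end{proposition}

\begin{proof}
Let $G$ be infinite and generated by a finite set $S\subseteq D$. Since distinct components commute, $\gen{S\cap C}=\gen C$ is infinite for some component $C$ meeting $S$. So we may assume that $D$ is connected.

\step{1}{We may also assume that $D$ has only one cocomponent.}

The cocomponents form an invariant partition into modules. By Lemma~\ref{le:blocks}(ii) and Theorem~\ref{th:bruck}, there are finitely many of them. Choose a minimal subspace $X$ that is a union of cocomponents and for which $H=\gen X$ is infinite and finitely generated.

Suppose that $X$ contains more than one cocomponent. Then $X$ is connected, and $H$ induces a group $P\gen{\bar a}$ on its cocomponents, where $P$ is a nontrivial finite $3$-group generated by elements that $\bar a$ inverts. This group maps onto $\Sym(3)$. Let $N$ be the kernel of $H\to\Sym(3)$, and let $X_1,X_2,X_3$ be the fibres in $X$ of the three transpositions. They are modules and unions of cocomponents. Put $N_i=N_{X_i}\trianglelefteq N$.

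The group $H/N_1N_2N_3$ is generated by the image of a line, so $N=N_1N_2N_3$. For $a,b\in X_1$ and $t\in X_2$ we have $a^tb^t=t\,t^{ba}\cdot ab$. Hence $N_3\le N_2N_1$, and $N=N_2N_1$.

Let $t_0,\dots,t_3\in X_2$. By Lemma~\ref{le:blocks}(i), $t_2^n=t_1$ for some $n\in N_1$, so
\[ t_0t_1\cdot t_2t_3\equiv t_0t_1\cdot(t_2t_3)^n=t_0t_3^n \pmod{N_1}. \]
Thus each element of $N/N_1$ is the image of a product of two points. Since $N$ is finitely generated, $N/N_1$ is finite by Theorem~\ref{th:neumann}. Then $\gen{X_1}$ has finite index in $H$, contrary to the minimality of $X$.

So $X$ is a single cocomponent. If it were disconnected, we could apply Lemma~\ref{le:blocks}(iii) to the partition of $D$ into the components of its cocomponents, and $H$ would be locally finite. Hence $X$ is connected, and we replace $(G,D)$ by $(H,X)$.

\step{2}{Removing the modules.}

Factor out the largest locally finite normal subgroup. The group remains infinite, and $D$ still has one component and one cocomponent. We claim that $D$ is now prime.

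Let $M\ne D$ be a module with $|M|\ge2$, and let $\hat M=M^{\gen M}$ be the subspace it generates. If $y\notin\hat M$ is adjacent to $M$ and $m\in M$, then $y^m$ is adjacent to $m$, and hence to all of $M$. By induction, the same holds for all $\gen M$-conjugates of $y$, so $y$ is adjacent to all of $\hat M$. Thus $\hat M$ is a module. Since $D$ has one cocomponent, some point commutes with $M$. No point is central, so $\hat M\ne D$.

By finite generation and Zorn's lemma, $\hat M$ lies in a subspace $C$ that is maximal among the proper subspaces that are modules. By the preceding paragraph, $C$ is a maximal proper module. Suppose that $C^g\ne C$ meets $C$. Then $C\cup C^g$ is a module, so it equals $D$. Since $C$ and $C^g$ are modules, the pairs in $(C\setminus C^g)\times C^g$ are either all adjacent or all commuting. Both alternatives are impossible.

Therefore the conjugates of $C$ partition $D$. Two of them commute, because $D$ has one cocomponent. Lemma~\ref{le:blocks}(iii) now gives a nontrivial locally finite normal subgroup, a contradiction.
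\end{proof}

\section{Two forbidden configurations}\label{se:conf}

We begin with binary stars.

\begin{lemma}\label{le:binary}
Every binary star with at least three leaves extends to a binary star $(t,X)$ in which $X$ is an affine geometry over $\F_2$, with $x+y+z=(x,y,z)_t$ for distinct $x,y,z$. The product $\zeta(W)$ of the four points of a plane $W\subseteq X$ is central in $\gen{t,X}$, and parallel planes have the same product.
\end{lemma}

\begin{proof}
Extend the star to a maximal binary star $(t,X)$. For distinct $x,y,z\in X$, the point $(x,y,z)_t$ commutes with $X$, so $xyz\,(x,y,z)_t$ is central in $\gen{t,X}$. Let $d=(a,b,c)_t$ for distinct $a,b,c\in X$. Then $d$ commutes with $X$ and with these central elements, and hence with every $(x,y,z)_t$. By Lemma~\ref{le:star}(iv), the star $(t,X\cup\{d\})$ is binary. Thus $d\in X$.

Now $X$ embeds in the elementary abelian $2$-group $\gen X/C_{\gen X}(t)$. Its image is closed under products of three elements, so it is a coset of a subgroup. This gives the affine structure. By Lemma~\ref{le:star}, conjugation by $t\,t^{xy}$ induces the translation of $X$ sending $x$ to $y$. It fixes the central element $\zeta(W)$, which proves the last assertion.
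\end{proof}

\begin{lemma}\label{le:isolated}
Let $(t,X)$ be as in Lemma~\ref{le:binary}, and let $Y\subseteq X$ be a flat of dimension $5$. Then no point of $D$ commutes with exactly one point of $Y$.
\end{lemma}

\begin{proof}
Suppose that $k_0^\perp\cap Y=\{a\}$, and take $a$ as the origin.

We start with an observation. Let $T\subseteq Y$ be a $3$-dimensional flat, divided into parallel planes $\{a,x_1,x_2,x_3\}$ and $\{x,x',x'',x'''\}$, and let $p$ be a point with $p^\perp\cap T=\{a\}$. The product of the eight points of $T$ is $1$. Hence $p^{x_1x_2x_3x}=p^{x'x''x'''}\sim p$, that is,
\begin{equation}\label{eq:obs}
(x_1,x_2,x_3)_p\sim x.
\end{equation}

Choose a plane $W=\{a,w_1,w_2,w_3\}$ in $Y$, and put $k=(w_1,w_2,w_3)_{k_0}$. Then $k$ commutes with $W$, and by \eqref{eq:obs} it is adjacent to all of $Y\setminus W$. Now let $T$ be a complement to $W$ in $Y$, with points named as above. By \eqref{eq:obs} again, $d=(x_1,x_2,x_3)_k$ is adjacent to $x$.

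The subspace $E=C_D(\zeta(W))$ contains $X$, $k$ and $d$. Call two points of $E$ \emph{twins} if they have the same neighbours in $E$. This relation is preserved by $\gen E$. By Lemma~\ref{le:star}(i), a point of $E$ is adjacent to all or none of the points of a plane parallel to $W$. So $x$ and $\tilde x=x+w_1$ are twins.

Conjugating this pair by $kx$ shows that $k$ and $m=k^{x\tilde x}$ are twins. Conjugating the latter pair by $x_1m$ shows that $y=k^{x_1m}$ and $x_1$ are twins. In particular, $y$ commutes with $x_1,x_2,x_3,d$ and is adjacent to $m$. Hence $m^y=y^m=k^{x_1}$.

Thus both $x\tilde x$ and $x_1y$ centralize $x_1,x_2,x_3$ and conjugate $k$ to $m$. It follows that $d^{x\tilde x}=d^{x_1y}=d$. But $d$ is adjacent to both $x$ and $\tilde x$, contradicting Lemma~\ref{le:star}(i).
\end{proof}

\begin{proposition}\label{pr:nobinary}
If $G$ is finitely generated and $D$ is prime, then $D$ contains no infinite binary star.
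\end{proposition}

\begin{proof}
Otherwise there is an infinite star $(t,X)$ as in Lemma~\ref{le:binary}. Choose an origin $a\in X$. Lemma~\ref{le:gen}, applied to $a$ and $a^t$, gives $G=\gen{t,k_1,\dots,k_n}$ with all $k_i\in a^\perp$. Colour each $x\in X\setminus\{a\}$ by the set $\{i\mid k_i\perp x\}$. There is a $5$-dimensional flat $Y\ni a$ such that $Y\setminus\{a\}$ is monochromatic. By Lemma~\ref{le:isolated}, every $k_i$ commutes with $Y$.

For a plane $W\subseteq Y$, we conclude that $\zeta(W)\in Z(G)$. By Lemma~\ref{le:star}(i), $W$ is then a module, a contradiction.
\end{proof}

We turn to the second configuration.

\begin{definition}
An \emph{affine $\F_3$-space} in $D$ is a subspace $A$ with the structure of an affine geometry over $\F_3$ such that $x^y=-x-y$ for all $x,y\in A$.
\end{definition}

The group $\gen A$ acts on $A$ by translations and point reflections, with kernel $Z(\gen A)$. For each vector $u$, choose $g_u\in\gen A$ inducing the translation by $u$, and put
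\[ c(u,v)=[g_u,g_v]\in Z(\gen A). \]
This does not depend on the choices, and it is biadditive and alternating. Moreover, $c(u,v)\in\gen P$ for every plane $P\subseteq A$ with direction $\gen{u,v}$. For $k\in D$, the set $k^\perp\cap A$ is a subspace, so it is empty or a flat.

\begin{lemma}\label{le:affine}
Let $A$ be an affine $\F_3$-space with origin $a$, and let $k\in D\setminus A$ satisfy $k^\perp\cap A=\{a\}$. Let $u,v$ be independent vectors, and put $y=a+u$ and $c=c(u,v)$. Then:
\begin{enumerate}
\item the points $k$, $k'=k^c$ and $k''=k^{c^2}$ are distinct and commute, and $y^{kk'}=y^{ak''}$;
\item $\dim A=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $h=ya$ induces the translation by $u$. For $i\in\F_3$ and a vector $r$ taken modulo $\gen u$, put
\[ (i,r)=k^{h^ic(u,r)},\qquad k_r=(0,r). \]
These points lie outside $A$, and $k_r^\perp\cap A=\{a\}$.

If a point $m$ is adjacent to all points of a line $\{x,x',x''\}$, then conjugating that line by $mx$ shows that $\{m,m^{x'x},m^{x''x}\}$ is a line. For $r\ne0$, the element $hc(u,r)=h^{g_r}$ is a product of two distinct points of a line of $A$ that misses $a$. Hence $\{(0,q),(1,q+r),(-1,q-r)\}$ is a line for every $q$. This gives the first of the following rules. The others follow from $h^{-1}=ay$ and $h=ay^a$.
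\begin{gather*}
(\varepsilon,s)^{k_q}=(-\varepsilon,-s-q)\qquad(\varepsilon=\pm1,\ s\ne q),\\
y^{k_q}=(-1,q),\qquad y^{ak_q}=(1,q).
\end{gather*}

Put $\rho=k_0k_v=kk'$. The rules give $y^\rho=(1,-v)=y^{ak''}$ and $(1,-v)^\rho=y$. Since $(1,-v)\notin A$, the order of $\rho$ is even, and so it is $2$. Conjugating by $c$ completes the proof of (i).

If $\dim A\ge3$, choose $s$ independent of $u$ and $v$. Then $(1,s)=(1,s)^{\rho^2}=(1,s+v)$. So $c$ centralizes $k$, contrary to (i).
\end{proof}

\begin{proposition}\label{pr:noaffine}
If $G$ is finitely generated and $D$ is prime, then $D$ contains no infinite affine $\F_3$-space.
\end{proposition}

\begin{proof}
Let $A$ be such a space. By Lemma~\ref{le:gen}, $G$ is generated by points $k_1,\dots,k_n$, each of which commutes with a point of $A$. If $k_i\notin A$, then the flat $k_i^\perp\cap A$ has codimension at most $2$, by Lemma~\ref{le:affine}(ii) applied to a complementary flat. Choose independent vectors $u,v$ parallel to all these flats. Then $c=c(u,v)$ commutes with every $k_i$, including those in $A$. So $c\in Z(G)$.

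Let $P\subseteq A$ be a plane with direction $\gen{u,v}$, and let $k\in D\setminus P$. By Lemma~\ref{le:affine}(i), $k^\perp\cap P$ is not a single point. Suppose that it is a line, and let $h$ be a product of two distinct points of that line. Then $hc=xx'$ for distinct points $x,x'$ of another, parallel, line of $P$. Since $hc$ centralizes $k$, we get $x^k=k^x=k^{x'}=x'^{\,k}$, which is absurd. Therefore $P$ is a module, a contradiction.
\end{proof}

\section{$3$-transposition groups}\label{se:three}

We now construct infinite affine $\F_3$-spaces, first from ternary stars and then from subspaces with few commuting pairs.

\begin{lemma}\label{le:extend}
Let $A$ be an affine $\F_3$-space of finite dimension $n\ge1$, and let $a\in A$. Suppose that a point $y$ is adjacent to all of $A$ and commutes with $Z(\gen A)$. Then $A$, $A^y$ and $A^{ya}$ are three parallel hyperplanes of an affine $\F_3$-space of dimension $n+1$.
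\end{lemma}

\begin{proof}
Take $a$ as the origin. For $g\in\gen A$, the point $y^g$ depends only on the map $p\mapsto\varepsilon p+u$ that $g$ induces on $A$. Denote it by $(u,\varepsilon)$, and write $(u,0)$ for the point $u\in A$. Conjugation by $(v,0)$ sends $(u,\varepsilon)$ to $(-u-v,-\varepsilon)$. So the resulting map $A\times\F_3\to D$ sends every line meeting all three levels onto a line of $D$. Since $(u,-1)=(-u,0)^y$ and $(u,1)=(-u,-1)^a$, the same holds for the lines within one level. In particular, the map is injective.
\end{proof}

For a finite set $I$ of leaves of a star $(t,X)$, let $t_I$ be the conjugate of $t$ by the product of the elements of $I$. Note that $t_I\perp t_J$ if and only if $t\perp t_{I\triangle J}$.

\begin{lemma}\label{le:five}
If $(t,I)$ is a ternary star with five leaves, then $t\perp t_I$.
\end{lemma}

\begin{proof}
Suppose that $t\sim t_I$. Write $I=\{e_1,e_2,e_3,a,k\}$, and put $\sigma=e_1e_2e_3$ and $d=(e_1,e_2,e_3)_t$. Both $a$ and $k$ are adjacent to all points of the line $M=\{t,d,t^\sigma\}$. By Lemma~\ref{le:extend}, $M$ and $a$ lie in an affine plane $P$, in which $M^{at}$ is the parallel to $M$ through $a$. So $k^\perp\cap P$ is either $\{a\}$ or $M^{at}$. In the second case, $k^{ta}=t^{ka}$ commutes with $t^\sigma$, contrary to our assumption. Hence $k^\perp\cap P=\{a\}$.

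Apply Lemma~\ref{le:affine}(i) to $P$ with $y=t$. We obtain distinct commuting points $k'=k^c$ and $k''=k^{c^2}$, which also commute with $a$ and $k$, such that
\begin{equation}\label{eq:frame}
t^{k'k''}=t^{ak}.
\end{equation}
The element $\sigma$ centralizes $a,d,k$ and interchanges $t$ and $t^\sigma$. It therefore induces an affine map of determinant $-1$ on $P$. Thus $c^\sigma=c^{-1}$ and $(k')^\sigma=k''$. By Lemma~\ref{le:star}(i), $k'$ is adjacent to exactly two of the $e_i$, say $e_2$ and $e_3$.

Identify $\gen{e_2,k',e_3}$ with $\Sym(4)$, so that $e_2=(12)$, $e_3=(34)$, $k'=(23)$ and $k''=(14)$. Then $k'k''e_2e_3=w'w''$, where $w'=e_2^{k'}$ and $w''=e_2^{k''}$ commute. We have $t\perp w'$ if and only if $t^{k'}\perp e_2$, and similarly for $w''$. By \eqref{eq:frame}, $ak$ conjugates $t^{k'}$ to $t^{k''}$, and it centralizes $e_2$. So $t$ is adjacent to both or neither of $w',w''$. In either case $t$ commutes with $t^{w'w''}=t^{ake_2e_3}$. Then $\{a,k,e_2,e_3\}$ is binary, a contradiction.
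\end{proof}

\begin{proposition}\label{pr:ternary}
If $D$ contains an infinite ternary star, then it contains an infinite affine $\F_3$-space.
\end{proposition}

\begin{proof}
Let $(t,X)$ be such a star. We know that $t\perp t_I$ for $|I|=2,5$ and that $t\sim t_I$ for $|I|=1,3,4$. By Ramsey's theorem, we may assume that the relation between $t$ and $t_I$ is the same for all $I$ of size $7$. For $|J|=4$, let $f_J$ be the third point of the line through $t$ and $t_J$, so that $f_J^t=t^{f_J}=t_J$.

\step{1}{We have $t\perp t_I$ for $|I|=8$.}

Write $I=J\cup K$ with $|J|=4$ and $K=\{e_1,\dots,e_4\}$, and put $f=f_J$. Conjugating by $t$, we see that $f$ commutes with each $e_i$ and differs from it. So $(t,K\cup\{f\})$ is a star with five leaves.

The four sets $\{f,e_i,e_j,e_l\}$ all have the same type. Suppose that they are binary. Lemma~\ref{le:binary}, applied to $\{f,e_1,e_2,e_3\}$, gives
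\[ e_1e_2e_3\,(e_1,e_2,e_3)_t=f\,(f,e_1,e_2)_t\,(f,e_1,e_3)_t\,(f,e_2,e_3)_t. \]
Every factor on the right commutes with $e_4$. Hence $K$ is binary, a contradiction. So the star is ternary, and Lemma~\ref{le:five} gives $t\perp t_I$.

\step{2}{Construction of the affine space.}

Choose three leaves $e_1,e_2,e_3$ and pairwise disjoint triples $I_1,I_2,\dots$ of other leaves. For $j\ge1$ and $l\in\{1,2,3\}$, put
\[ y_j=t_{I_j},\qquad f_{jl}=f_{I_j\cup\{e_l\}},\qquad g_{jl}=f_{jl}e_l,\qquad H_l=\gen{g_{jl}\mid j\ge1}. \]
Conjugating by $t$ shows that $f_{jl}\sim e_l$. So $g_{jl}$ has order $3$ and is inverted by $e_l$. For $l\ne m$, the points $e_l,f_{jl}$ commute with $e_m,f_{im}$, because the relevant symmetric differences have size $2$, $5$ or $8$. Thus $H_1,H_2,H_3$ commute with one another.

We have $t^{g_{jl}}=y_j$ for each $l$. By induction,
\[ t^{g_{j_1l}\cdots g_{j_rl}}=t^{g_{j_rm}\cdots g_{j_1m}}\qquad(l\neq m), \]
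so the three groups have the same orbit $\Omega$ through $t$. Three commuting transitive groups on a set coincide and are regular and abelian. Hence each $H_l$ induces the same regular elementary abelian $3$-group $U$ on $\Omega$, and $g_{j1},g_{j2},g_{j3}$ induce the same element $\gamma_j$. The $y_j$ are distinct, since otherwise $t_I=t_J$ for some $I,J$ with $|I|=5$ and $|J|=1$. So $\Omega$ is infinite.

Put $s=t^{e_1e_2}$. Then
\[ s^{g_{j1}g_{j3}}=t^{g_{j1}^{-1}g_{j3}e_1e_2}=s. \]
The elements $g_{j1}g_{j3}$ induce the generators $\gamma_j^2$ of $U$, and $s\perp t$. Therefore $s$ commutes with all of $\Omega$.

Next, $e_1^{ts}=e_2$. Using $y_j\sim e_1$, $y_j\sim t^{e_2}$ and $e_1^s=t^{e_2}$, we also find
\[ f_{j1}^{ts}=y_j^{e_1s}=e_1^{y_js}=e_1^{sy_j}=(t^{e_2})^{y_j}=y_j^{e_2te_2}=f_{j2}^{e_2}. \]
So $g_{j1}^{ts}=g_{j2}^{-1}$. Since $ts$ centralizes $t$, it acts on $\Omega$ by $t^\gamma\mapsto t^{\gamma^{-1}}$ for $\gamma\in U$. As $s$ acts trivially, $t$ acts in the same way. By transitivity, every point of $\Omega$ acts as the reflection in that point. Thus $\Omega$ is an affine $\F_3$-space.
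\end{proof}

\begin{lemma}\label{le:moufang}
Every infinite subspace $Y$ of Moufang type contains an infinite affine $\F_3$-space.
\end{lemma}

\begin{proof}
We first claim that $C_Y(z)$ is infinite whenever $z\in\gen Y$ has odd order and commutes with a point $a\in Y$.

By Theorem~\ref{th:bruck}, there are arbitrarily large finite subspaces $Y'\subseteq Y$ with $a\in Y'$ and $z\in\gen{Y'}=P\gen a$. Here $P$ is a $3$-group, so $z\in P$. The group $P$ is generated by the elements $ay$ with $y\in Y'$. Hence $P/P'$ is elementary abelian, say of order $3^r$, and is inverted by $a$. By Burnside's basis theorem, $\gen{Y'}$ is generated by $r+1$ points. So $r$ tends to infinity with $|Y'|$.

For an $a$-invariant section $Q$ of $P$, put $m(Q)=|Q:C_Q(a)|$. By coprime action, $m$ is multiplicative in extensions. Choose a chain $1=P_0<\dots<P_n=P'$ of normal subgroups of $P\gen a$ with factors of order $3$; these factors are centralized by $P$. Let $K_i=\{g\in P\mid[g,z]\in P_i\}$. The map $g\mapsto[g,z]P_{i-1}$ is an $a$-equivariant homomorphism $K_i\to P_i/P_{i-1}$ with kernel $K_{i-1}$. So $m(K_i)\le m(K_{i-1})\,m(P_i/P_{i-1})$. Since $K_0=C_P(z)$ and $K_n=P$, we obtain
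\[ m(C_P(z))\ge m(P)/m(P')=3^r. \]
Thus $a$ has at least $3^r$ conjugates in $C_Y(z)$, which proves the claim.

Now let $A\subseteq Y$ be a finite affine $\F_3$-space of positive dimension. The group $Z(\gen A)$ has odd order. Apply the claim to its elements in turn, each time replacing $Y$ by the centralizer, which still contains $A$. This gives a point $y\notin A$ to which Lemma~\ref{le:extend} applies. Starting from a line, we obtain a strictly increasing chain of affine $\F_3$-spaces, and we take its union.
\end{proof}

\begin{proposition}\label{pr:few}
Suppose that $D$ has an infinite subspace $E$ such that $x^\perp\cap E$ is finite for all $x\in E$. Then $D$ contains an infinite affine $\F_3$-space.
\end{proposition}

\begin{proof}
Any such $E$ is connected, since each component has finite complement. Hence $|x^\perp\cap E|$ does not depend on $x\in E$. Choose $E$ so that this number is minimal. Then every infinite subspace of $E$ is a union of cocomponents of $E$.

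The cocomponents are finite, because they have diameter at most $2$. Indeed, on a shortest path $a\perp b\perp c\perp d$ we would have $c\sim a\sim d\sim b$. These points generate $\Sym(5)$, in which some transposition commutes with both $a$ and $d$, so the path could be shortened.

By Lemma~\ref{le:blocks}(ii), $E$ induces an infinite set $\bar E$ of Moufang type on its cocomponents. By Lemma~\ref{le:moufang}, $\bar E$ contains an infinite affine $\F_3$-space $A$. Replace $E$ by the preimage of $A$. It suffices to show that $E\to A$ is injective.

Otherwise there are distinct commuting points $a,k\in E$. Choose $b\in E$ in another cocomponent. Let $p\in E$ lie outside the cocomponents of $a$ and $b$. Then $p'=p^{ak}\ne p$ commutes with $p$, and $b'=b^{pp'}\ne b$ commutes with $b$. By Lemma~\ref{le:star}(ii), $p^{bb'}=p'$. Hence $p$ lies in one of the finitely many subspaces
\[ F_{b'}=C_E(akbb'),\qquad b'\in(b^\perp\cap E)\setminus\{b\}. \]
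Their nonempty images are flats, and they cover all but at most two points of $A$.

A flat that misses $\bar a$ is disjoint from some hyperplane through $\bar a$, and finitely many such hyperplanes have infinite intersection. So one of our flats is infinite and contains $\bar a$. The corresponding $F_{b'}$ is a union of cocomponents, so it contains $a$. Then $a$ commutes with $bb'$, although it is adjacent to both $b$ and $b'$. This contradicts Lemma~\ref{le:star}(i).
\end{proof}

We can now complete the direct proof of the theorem of Cuypers and Hall.

\begin{theorem}\label{th:three}
Every $3$-transposition group is locally finite.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{pr:prime}, we may assume that $G$ is infinite and generated by finitely many points, and that $D$ is connected and prime. By Dietzmann's lemma, $D$ is infinite.

Suppose that $D$ contains an infinite commuting set. Every point is adjacent to some generator, so there is an infinite star. By Ramsey's theorem, there is one that is binary or ternary. The first case contradicts Proposition~\ref{pr:nobinary}, and the second contradicts Propositions~\ref{pr:ternary} and~\ref{pr:noaffine}.

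So all commuting sets are finite. Put $E_0=D$. As long as some $d_i\in E_i$ commutes with infinitely many points of $E_i$, pass to the subspace $E_{i+1}=(d_i^\perp\cap E_i)\setminus\{d_i\}$. The $d_i$ are distinct and commute, so this process stops. The last subspace satisfies the hypothesis of Proposition~\ref{pr:few}, and this contradicts Proposition~\ref{pr:noaffine}.
\end{proof}

The following known consequence (see \cite{DRS}) is now also independent of the classification.

\begin{corollary}
In characteristic different from $2$, a primitive axial algebra of Jordan type $\eta\ne\frac12$ generated by finitely many axes is finite-dimensional.
\end{corollary}

\begin{proof}
The Miyamoto group is a finitely generated $3$-transposition group by \cite[Theorem~(5.4)]{HRS}, so it is finite. By \cite[Corollary~(1.2)]{HRS}, the orbits of the generating axes span the algebra.
\end{proof}

\section{$\{3,4\}^+$-transposition groups}

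In this section, $(G,D)$ is an arbitrary $\{3,4\}^+$-transposition group. A \emph{triad} is a set of three points that are the involutions of a four-group. If $|ab|=4$, then $\{a,a^b,(ab)^2\}$ is a triad. We begin with a standard fact from Timmesfeld's theory.

\begin{lemma}\label{le:triad}
Let $\{a,b,c\}$ be a triad, and let $x\sim a$. Then $x$ is adjacent to exactly one of $b,c$. If $x\sim b$, then $\gen{a,x,b}\cong\Sym(4)$, with $a=(12)$, $x=(23)$ and $b=(34)$; in particular, $|xc|=4$.
\end{lemma}

\begin{proof}
If $x\perp b$, then $xc=(xa)b$ has order $6$, which is impossible. Similarly, $x$ does not commute with $c$. If $|xb|=4$, then $\gen{a,x,b}$ is a quotient of the Weyl group of type $B_3$. Its Coxeter number is $6$, so $(xc)^6=1$, and hence $x\sim c$. We may therefore assume that $x\sim b$. Then $\gen{a,x,b}$ is a quotient of $\Sym(4)$ in which $a\ne b$, so it is $\Sym(4)$.
\end{proof}

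Let $\beta$ be the alternating form on the permutation module $\F_2D$ with $\beta(a,b)=1$ if and only if $a\sim b$. Let $V$ be the quotient of $\F_2D$ by the radical of $\beta$. In formulas in $V$, a point stands for its image. Thus $a=0$ in $V$ if and only if $a\in D_0$. By Lemma~\ref{le:triad}, every triad has sum $0$ in $V$.

For $a,b\in D$, define
\begin{equation}\label{eq:prod}
a*b=b+b^a+\beta(a,b)\,a=
\begin{cases}
0&\text{if }a\perp b,\\
a+b+a^b&\text{if }a\sim b,\\
(ab)^2&\text{if }|ab|=4.
\end{cases}
\end{equation}
The first expression is a linear function of $b\in V$, and the second is symmetric in $a$ and $b$. So $*$ extends to a $G$-invariant bilinear product on $V$, with $v*v=0$ for all $v$. For $3$-transposition groups, this algebra was studied by Cuypers, Horn, in~'t~panhuis and Shpectorov \cite{CHPS}, and it need not be a Lie algebra.

For $a\in D$ and $x,y\in V$, \eqref{eq:prod} gives
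\begin{equation}\label{eq:basic}
x^a=x+a*x+\beta(a,x)a,\quad a*(a*x)=0,\quad \beta(a*x,y)=\beta(x,a*y).
\end{equation}
In particular, the trilinear form $\beta(x*y,z)$ is symmetric. Let
\[ J(a,x,y)=a*(x*y)+x*(y*a)+y*(a*x). \]
This map is also trilinear and symmetric. Expanding $(x*y)^a=x^a*y^a$ by means of \eqref{eq:basic}, we get
\begin{equation}\label{eq:J}
J(a,x,y)=(a*x)*(a*y)+\beta(a*x,y)\,a+\beta(a,x)\,a*y+\beta(a,y)\,a*x.
\end{equation}

\begin{lemma}\label{le:norm}
If $\{a,c,ac\}$ is a triad and $y\in D$, then
\[ c*(a*y)=\beta(c,y)\,a+\beta(a,y)\,c. \]
\end{lemma}

\begin{proof}
Since $\beta(c,a*y)=0$, the left-hand side is $\nu(y)=y+y^a+y^c+y^{ac}$.

Suppose that $y$ is adjacent to two points of the triad. Then the right-hand side is the third point. All involutions of the group $\Sym(4)$ in Lemma~\ref{le:triad} are points, so
\[ \nu(y)=(23)+(14)+(13)+(24)=(14)(23)+(13)(24)=(12)(34). \]
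This is also the third point.

Now suppose that $y$ has no neighbour in the triad. We must show that $w=\nu(y)$ is zero. By the previous paragraph,
\begin{equation}\label{eq:w}
\beta(w,z)=\beta(y,\nu(z))=0\qquad\text{for all }z\sim a.
\end{equation}
If $c\perp y$, then $w=0$. Otherwise $y+y^c$ is the image of the point $p=(cy)^2$. We have $\beta(a,p)=0$, so $w=p+p^a=a*p=a+a^p$. In particular, $w^p=w$.

Suppose that $\beta(w,z)=1$ for some $z\in D$. Then also $\beta(w,z^p)=1$, and
\[ \beta(a,z)+\beta(a,z^p)=\beta(w,z)=1. \]
So one of $z,z^p$ is adjacent to $a$, contradicting \eqref{eq:w}. Hence $w=0$.
\end{proof}

\begin{proposition}\label{pr:lie}
Suppose that $D$ is a single conjugacy class in which some product has order $4$. Then $(V,*)$ is a Lie algebra.
\end{proposition}

\begin{proof}
We show that $J(a,x,y)=0$ for all $a,x,y\in D$.

\case{1}{Two of the points, say $a$ and $x$, are not adjacent.}

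If $a\perp x$, then every term on the right of \eqref{eq:J} vanishes. If $|ax|=4$, put $c=(ax)^2$. Then \eqref{eq:J} reads
\[ J(a,x,y)=c*(a*y)+\beta(c,y)a+\beta(a,y)c, \]
and this is zero by Lemma~\ref{le:norm}.

\case{2}{The three points are pairwise adjacent.}

Suppose that $J(a,x,y)\ne0$. Let $x'$ be any point with $J(a,x',y)\ne0$, and let $\{y,e,ey\}$ be any triad through $y$. Since $y=e+ey$ in $V$, Case~1 shows that $y$ and one of $e,ey$ are adjacent to both $a$ and $x'$. By Lemma~\ref{le:triad},
\begin{equation}\label{eq:same}
\beta(x',e)=\beta(a,e).
\end{equation}

By hypothesis, $y=(ce)^2$ for some points $c,e$ with $|ce|=4$. Both $\{y,c,cy\}$ and $\{y,e,ey\}$ are triads. Replacing $c$ by $cy$ if necessary, we may assume that $|cx|=4$. Then $x^c=x+(cx)^2$ in $V$. The point $(cx)^2$ is not adjacent to $y$, because $\beta(c*x,y)=\beta(x,c*y)=0$. By Case~1, $J(a,x^c,y)=J(a,x,y)\ne0$. Applying \eqref{eq:same} to $x$ and to $x^c$, we obtain
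\[ \beta(x,e)=\beta(x^c,e)=\beta(x,ey)=\beta(x,e)+1, \]
a contradiction.
\end{proof}

The passage to a graded algebra in the next proof is the usual one for extremal elements \cite{ZK,CSUW}.

\begin{proposition}\label{pr:four}
If, in addition, $D_0=\emptyset$, then $G$ is locally finite.
\end{proposition}

\begin{proof}
Let $S\subseteq D$ be finite. Put $H=\gen S$, and let $L$ be the subalgebra of $V$ generated by $S$. For $a\in S$ and $x,y\in L$, the Jacobi identity, \eqref{eq:basic} and \eqref{eq:J} give $a*(a*x)=0$ and
\[ a*(x*(a*y))=\beta(a*x,y)\,a+\beta(a,x)\,a*y+\beta(a,y)\,a*x. \]
Filter $L$ by the length of products in $S$. The terms on the right are shorter than the product on the left. Hence the generators of the associated graded Lie algebra satisfy the hypothesis of Theorem~\ref{th:ZK}. That algebra is therefore finite-dimensional, so $L$ is finite.

By \eqref{eq:basic}, $L$ is $H$-invariant. So the map $S^H\to V$ has finitely many nonempty fibres $C_1,\dots,C_n$. Let $a,b$ lie in one fibre. Then $\beta(a,b)=0$ and $a*b=0$. Since no point vanishes in $V$, \eqref{eq:prod} shows that $a\perp b$. By \eqref{eq:basic}, $a$ and $b$ act in the same way on $V$.

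Thus each $N_{C_i}=\gen{ab\mid a,b\in C_i}$ is an elementary abelian normal subgroup of the kernel of the action of $H$ on $V$. Their product $K$ is a locally finite normal subgroup of $H$. The image of $S^H$ in $H/K$ is finite, so $H/K$ is finite by Dietzmann's lemma. Hence $H$ is locally finite, and therefore finite.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{eq:basic}, the group $R=\gen{D_0}$ acts trivially on $V$. If $a\sim b$, then $ab$ acts nontrivially, because $\beta(a^{ab},a)=1$. So $ab$ still has order $3$ in $G/R$. It follows that the image of $D\setminus D_0$ is a normal generating set of $\{3,4\}^+$-transpositions of $G/R$ in which every point has a neighbour. We may therefore assume that $D_0=\emptyset$.

Suppose that $|ab|=4$, and choose a point $z\sim(ab)^2$. By Lemma~\ref{le:triad}, $z$ is adjacent to one of $a,a^b$ and to one of $b,b^a$. Adjacent points are conjugate, so $a$, $b$ and $(ab)^2$ are conjugate. Consequently, distinct $G$-classes in $D$ commute, and each class $C$ is a single class of $\{3,4\}^+$-transpositions of $\gen C$. The group $\gen C$ is locally finite, by Theorem~\ref{th:three} if no product in $C$ has order $4$, and by Proposition~\ref{pr:four} otherwise. Since $G$ is the central product of these groups, it is locally finite.

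For the last assertion, note that $\gen{D_0}$ is elementary abelian when $D_0\subseteq Z(G)$.
\end{proof}

\end{document}
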